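# A short proof of Kato's theorems on the exotic nilpotent cone, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato deformed the nilpotent cone of $\mathfrak{sp}_{2n}$ to the exotic nilpotent cone in characteristic two, compared the resulting Springer correspondences, and determined the exotic one. We prove these results by degenerating a diagonal matrix and counting irreducible components. The proof uses no perverse sheaves, no Hecke algebras, and no earlier result on the exotic cone or on orbits in characteristic two. One clause of Kato's comparison theorem says that the ordinary and exotic Joseph polynomials over $\mathbb C$ agree up to scalars. We show that this fails for $\mathrm{Sp}_6$, and prove that they are two bases of the same space.

## 1. Results

### Notation

Let $V=\mathbb Z^{2n}$ have symplectic basis $e_1,\dots,e_n,e_1^*,\dots,e_n^*$. Put $G=\mathrm{Sp}(V)$ and $L_h=\mathrm{span}(e_1,\dots,e_h)$. Let $B$ be the stabilizer of the flag $(L_h)$, $T$ the diagonal torus, and $W$ the Weyl group. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=2\epsilon_n$. They give reflections $s_i$ and minimal parabolic subgroups $P_i\supset B$.

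Inside $\mathrm{End}(V)$ put
$$\mathfrak g=\{y:\langle y\,\cdot,\cdot\rangle\text{ is symmetric}\},\qquad S=\{x:\langle x\,\cdot,\cdot\rangle\text{ is alternating}\}\cong\wedge^2V.$$
Their positive parts are
$$\mathfrak n=\left\{\begin{pmatrix}a&b\\0&-a^{\mathsf T}\end{pmatrix}:b\text{ symmetric}\right\},\qquad S^+=\left\{\begin{pmatrix}a&b\\0&a^{\mathsf T}\end{pmatrix}:b\text{ alternating}\right\},$$
with $a$ strictly upper triangular. For $a\in\mathfrak{gl}_n$ write $\hat a=\mathrm{diag}(a,a^{\mathsf T})\in S$.

Put $\mathbb V=V\oplus S$ and $\mathbb V^+=L_n\oplus S^+$. The $n^2$ weights of $\mathbb V^+$ are the positive roots, with each $2\epsilon_i$ replaced by $\epsilon_i$. The *exotic nilpotent cone* $\mathfrak N\subset\mathbb V$ is the $\mathbb Z$-scheme defined by the invariants of positive degree. The ordinary nilpotent cone is $\mathcal N\subset\mathfrak g$.

Throughout, $k$ is an algebraically closed field, and we omit base changes to $k$ when they are clear. We write $\mathfrak N_k$ for the variety of pairs $(v,x)\in\mathbb V_k$ with $x$ nilpotent; Theorem A justifies this notation.

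The *orbital varieties* of an orbit $O\subset\mathfrak N_k$ are the closures $X$ of the components of $O\cap\mathbb V^+$. The *Joseph polynomial* $J(X)\in\mathbb Z[\epsilon_1,\dots,\epsilon_n]$ is the lowest term of the expansion of $\mathrm{ch}\,k[X]/\mathrm{ch}\,k[\mathbb V^+]$ at $1\in T$. For orbits in $\mathcal N_k$, replace $\mathbb V^+$ by $\mathfrak n$.

A composition $d=(d_1,\dots,d_r)$ of $n$ cuts $\{1,\dots,n\}$ into consecutive blocks. For a partial sum $h$ of $d$, possibly $0$, put
$$D_{d,h}=\prod_{i>h}\epsilon_i\ \cdot\prod_{i<j\text{ in one block}}(\epsilon_i^2-\epsilon_j^2).$$

Let $\lambda=(\mu,\nu)$ be a bipartition of $n$. Draw the Young diagram of $\mu$, reflected left to right, against the left side of the diagram of $\nu$. Label the boxes $e_1,\dots,e_n$ column by column from the left. Let $a_\lambda$ send each box to its left neighbour, or to $0$ if there is none. Let $v_\lambda$ be the sum of the boxes in the rightmost column of the $\mu$ part. With $d(\lambda)$ the sequence of column heights, put
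$$z_\lambda=(v_\lambda,\hat a_\lambda)\in\mathbb V^+,\qquad O_{\lambda,k}=G_kz_\lambda,\qquad D_\lambda=D_{d(\lambda),|\mu|},\qquad M_\lambda=\mathbb Q[W]D_\lambda .$$

### Statements

Theorems A–D correspond, in order, to the four theorems in the introduction of [K2]. In Theorems B and C, fibres are regarded as varieties, with their reduced structure.

**Theorem A.** *The scheme $\mathfrak N$ is normal and flat over $\mathbb Z$. Its fibre over $k$ is the normal variety $\mathfrak N_k$, and the number of orbits in $\mathfrak N_k$ is independent of $k$.*

**Theorem B (deformation).** *Let $\operatorname{char}k=2$. There is a $G_k$-equivariant flat family $\pi:\mathcal F\to\mathbb A^1_k$ with the following properties.*

1. *$\pi^{-1}(t)\cong\mathcal N_k$ for $t\ne0$.*
2. *There is a finite equivariant bijection $\mathsf F_1:\mathfrak N_k\to\pi^{-1}(0)$. In coordinates it is the endomorphism of $\mathfrak N_k$ given by Frobenius on $V$ and the identity on $S$.*
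3. *There is a finite equivariant bijection $m:\mathfrak N_k\to\mathcal N_k$. Each orbit $O\subset\mathfrak N_k$ gives a flat subfamily of single orbits, with fibre $\mathsf F_1(O)$ at $0$ and $m(O)$ elsewhere.*

**Theorem C (comparison).** *Let $k=\overline{\mathbb F}_2$, and let $\mathbb O_{\mathbb C}\subset\mathcal N_{\mathbb C}$ be an orbit. There are a bipartition $\lambda$ and $G$-stable locally closed subschemes $\mathbb O\subset\mathcal N$ and $\mathcal O\subset\mathfrak N$, flat over $\mathbb Z$, with the following properties.*

1. *$\mathbb O\otimes\mathbb C=\mathbb O_{\mathbb C}$ and $\mathcal O\otimes\mathbb C=O_{\lambda,\mathbb C}$.*
2. *$\mathcal O\otimes k=O_{\lambda,k}$, and $m(O_{\lambda,k})$ is the unique dense open orbit in $\mathbb O\otimes k$.*
3. *The Joseph polynomials of $O_{\lambda,k}$ and $m(O_{\lambda,k})$ agree up to positive scalars. Those of $\mathbb O_{\mathbb C}$ and those of $O_{\lambda,\mathbb C}$ are bases of the same space $M_\lambda$. Every member of these two bases is a nonnegative integer combination of the Joseph polynomials of $O_{\lambda,k}$.*

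**Theorem D (the explicit correspondence).** *For every $k$, the map $\lambda\mapsto O_{\lambda,k}$ is a bijection from the bipartitions of $n$ to the orbits in $\mathfrak N_k$. The orbital varieties of $O_{\lambda,k}$ all have dimension $\frac12\dim O_{\lambda,k}=n^2-\deg D_\lambda$. Their Joseph polynomials form a basis of $M_\lambda$, and one of them is a nonzero multiple of $D_\lambda$.*

Theorems A, B, D and parts 1 and 2 of Theorem C contain Kato's statements in full. In place of part 3, he asserts that the Joseph polynomials of $\mathbb O_{\mathbb C}$ and $O_{\lambda,\mathbb C}$ are individually proportional [K2, Theorem 9.6]. **We do not prove that assertion, because it is false.**

**Proposition E.** *The orbit of Jordan type $(3,3)$ in $\mathfrak{sp}_6(\mathbb C)$ has the Joseph polynomial $2\epsilon_3(\epsilon_1+\epsilon_2)$. This is not proportional to any exotic Joseph polynomial.*

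### Earlier proofs, and what is new

Kato's proof starts from the exotic Springer correspondence of [K1], which rests on Ginzburg's theory of convolution algebras. It also uses connectedness of stabilizers, the Hesselink–Spaltenstein classification in characteristic two, the Dadok–Kac tables, and a dimension formula of Kraft and Procesi.

Parts of the theory have since been obtained in other ways.

- Shoji and Sorlin [SS] construct and determine the exotic correspondence in odd characteristic, using character sheaves and a restriction theorem.
- Xue [X] determines the ordinary correspondence in characteristic two within Lusztig's sheaf-theoretic framework.
- Achar and Henderson [AH] and Springer [Spr] describe the exotic orbits, and [AHS] compares pieces of the two cones.
- Nandakumar, Rosso and Saunders [NRS] find the components of exotic Springer fibres over $\mathbb C$ by an analysis of Jordan types.
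- Ambrosio et al. [A+] treat normality and induced orbits in characteristic different from two.

We reverse Kato's order of argument. We first construct a variety with polynomial $D_\lambda$, without knowing its orbit (Proposition 4). Steinberg's count of components then leaves no room for any other orbit or polynomial. This proves Theorem D in all characteristics at once, and Theorems A–C follow quickly. None of Kato's inputs listed above is needed. This argument and Proposition E are, to my knowledge, new.

Lemmas 1–3 adapt known arguments, and we prove them in full. The map $m$, the family in Theorem B, and the idea of using sign changes to identify $D_\lambda$ are Kato's. Degenerating semisimple orbits goes back to Borho and Kraft [BK], and appears for the exotic module in [A+].

## 2. Quoted facts

Besides basic algebraic geometry and commutative algebra, we use the following.

**Multidegrees** ([J], [EG], [MS, Ch. 8]). Let $E$ be a $T$-submodule of $\mathbb V^+$ or $\mathfrak n$. A closed irreducible $T$-stable subset $X\subset E$ has a class $J_E(X)$ in the equivariant Chow ring $A_T^*(E)=\mathbb Z[\epsilon_1,\dots,\epsilon_n]$. This class is the lowest term of $\mathrm{ch}\,k[X]/\mathrm{ch}\,k[E]$. For a $T$-stable subscheme, the lowest term is the sum of the classes of the top-dimensional components, with multiplicities. We omit $E$ when it is $\mathbb V^+$ or $\mathfrak n$.

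- **(J1)** $J_E(X)$ is a nonempty sum of products of $\operatorname{codim}X$ weights of $E$. In particular it is positive where $\epsilon_1>\dots>\epsilon_n>0$.
- **(J2)** Let $H\subset E$ be a $T$-stable hyperplane, with $E/H$ of weight $\beta$. If $X\subset H$, then $J_E(X)=\beta J_H(X)$. Otherwise $J_E(X)=\sum c_jJ_H(Y_j)$, where the $Y_j$ are the components of $X\cap H$ and the $c_j$ are their multiplicities.

**Macdonald representations** ([M], [C, §11.4]). The $M_\lambda$ are absolutely irreducible and pairwise nonisomorphic, and they exhaust the irreducible $W$-modules. Hence $\sum_\lambda(\dim M_\lambda)^2=|W|$.

**Joseph's theorem** ([Spa], [J], [H]; see [CG, §§3.3, 6.5, 7.4]). The orbital varieties of a nilpotent orbit in $\mathfrak g_{\mathbb C}$ have half its dimension, and their Joseph polynomials form a basis of an irreducible $W$-module. We use this only for Theorem C.

## 3. Three lemmas

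In §§3 and 4 we work over an arbitrary $k$. Every $x\in S$ is self-adjoint and satisfies $\langle xu,u\rangle=0$. Moving powers of $x$ across the form gives
$$\langle x^ju,u\rangle=0\qquad(u\in V,\ j\ge0).\tag{1}$$

**Lemma 1** (cf. [K1], [AH]). *Every point $(v,x)\in\mathfrak N_k$ is conjugate to some $z_\lambda$.*

*Proof.* Let $l$ be least with $x^l=0$. Regard $V$ as a module over $R=k[t]/(t^l)$, with $t$ acting as $x$. The form
$$\omega(u,u')=\sum_{j=0}^{l-1}\langle x^ju,u'\rangle\,t^{l-1-j}$$
is $R$-bilinear, and it is alternating by (1). Since $x^{l-1}\neq0$, some value $\omega(u,u')$ is a unit. Then $Ru\oplus Ru'$ is free, and is an orthogonal direct summand for $\omega$, hence also for $\langle\,,\rangle$. Every element of $R^2$ is a power of $t$ times a member of a basis. So we may assume that the component of $v$ in this summand lies in $Ru$.

Repeat this in the orthogonal complement. By (1) we obtain complementary $x$-stable Lagrangian subspaces $U$ and $U'$ with
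$$U=\bigoplus_i k[x]u_i,\qquad v=\sum_i x^{\nu_i}u_i,\qquad 0\le\nu_i\le l_i:=\dim k[x]u_i,\qquad l_1\ge l_2\ge\cdots.$$
Among all such presentations of $(U,v)$, choose one with $\sum\nu_i$ minimal.

For $i\ne j$ put $c=\max(0,l_j-l_i)$. We may replace the generator $u_i$ by $u_i-x^cu_j$, which changes the $j$th component of $v$ to $(x^{\nu_j}+x^{\nu_i+c})u_j$. If $\nu_i+c<\nu_j$, multiplying $u_j$ by a unit would now lower $\nu_j$. Hence $\nu_j\le\nu_i+c$.

These inequalities say that both $\nu_i$ and $\mu_i:=l_i-\nu_i$ are weakly decreasing. Take the basis $\{x^ju_i\}$ of $U$, suitably ordered, and the dual basis of $U'$. In this symplectic basis $(v,x)$ is $z_{(\mu,\nu)}$. ∎

Thus $\mathfrak N_k=G\mathbb V^+$, and it has finitely many orbits.

Let $X\subset\mathbb V^+$ be closed, irreducible and $B$-stable. Since $G/B$ is complete, $GX$ is closed and irreducible. It is therefore the closure of one orbit, which we call *the orbit of $X$*. Call $X$ **balanced** if $\dim GX=2\dim X$. Let $r(O)$ be the number of balanced varieties with orbit $O$, and let $\mathcal J(O)$ be the $\mathbb Q$-span of their polynomials $J(X)$.

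**Lemma 2** (after Steinberg [St]). *Every such $X$ satisfies $\dim GX\ge2\dim X$. Moreover $\sum_Or(O)^2\le|W|$.*

*Proof.* Let
$$Z=\{(gB,g'B,z):z\in g\mathbb V^+\cap g'\mathbb V^+\}.$$
The part $Z_w$ where the two flags have relative position $w$ is a vector bundle of rank $n^2-\ell(w)$ over a $G$-orbit of dimension $n^2+\ell(w)$. So $Z$ is a union of $|W|$ irreducible pieces of dimension $2n^2$.

For $X$ with orbit $O$, put $\widetilde X=\{(gB,z):z\in O\cap gX\}$. This is irreducible of dimension $n^2+\dim X$. It maps equivariantly onto $O$, so its fibres all have the same dimension. If $X'$ also has orbit $O$, the locally closed subset $\widetilde X\times_O\widetilde X'$ of $Z$ therefore has dimension
$$2n^2+\dim X+\dim X'-\dim O.$$
Taking $X'=X$ proves the first claim.

If $X$ and $X'$ are balanced, this subset has dimension $2n^2$, so it contains a dense open part of some $Z_w$. Different ordered pairs $(X,X')$ give subsets that meet in dimension less than $2n^2$. Indeed, subsets over different orbits are disjoint, and for distinct balanced $X_1,X_2$ with orbit $O$, the fibres of $\widetilde X_1\cap\widetilde X_2\to O$ have smaller dimension than those of $\widetilde X_1\to O$. So different pairs give different $w$. ∎

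Put $\beta_i=\alpha_i$ for $i<n$ and $\beta_n=\epsilon_n$. Let
$$H_i=\mathbb V^+\cap\dot s_i\mathbb V^+$$
be the hyperplane of $\mathbb V^+$ that omits the weight $\beta_i$. It is stable under $B$ and $\dot s_i$, hence under $P_i$.

**Lemma 3** (after Joseph [J], Hotta [H] and Spaltenstein [Spa]).

1. *If $X$ is balanced and $X\subset H_i$, then $s_iJ(X)=-J(X)$.*
2. *Each space $\mathcal J(O)$ is $W$-stable.*
3. *If $r(O)>0$, the balanced varieties with orbit $O$ are exactly the orbital varieties of $O$.*

*Proof.* Write $H=H_i$, and let $Y\subset H$ be closed, irreducible and $B$-stable. On $P_i/B\cong\mathbb P^1$ we have the equivariant relation $[\dot s_iB]-[B]=\alpha_i[\mathbb P^1]$. Pull it back to $P_i\times^BY$ and push it forward to $H$. This gives
$$s_iJ_H(Y)-J_H(Y)=e(Y)\,\alpha_i\,J_H(P_iY).\tag{2}$$
Here $e(Y)=0$ if $P_iY=Y$. Otherwise $\dim P_iY=\dim Y+1$, and $e(Y)$ is the degree of $P_i\times^BY\to P_iY$.

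Let $X$ be balanced with orbit $O$. There are two cases.

*Suppose $X\subset H$.* Then $P_iX\subset\mathbb V^+$ also has orbit $O$, so Lemma 2 forces $P_iX=X$. By (2), $J_H(X)$ is $s_i$-invariant. Hence $J(X)=\beta_iJ_H(X)$ changes sign under $s_i$.

*Suppose $X\not\subset H$.* The components $Y_j$ of $X\cap H$ are $B$-stable of dimension $\dim X-1$. If $P_iY_j\ne Y_j$, then $P_iY_j$ has dimension $\dim X$ and lies in $\overline O\cap\mathbb V^+$. By Lemma 2 it is balanced with orbit $O$. Now (J2) and (2) give
$$s_iJ(X)-J(X)=\frac{\alpha_i}{\beta_i}\sum_jc_j\,e(Y_j)\,J(P_iY_j)\in\mathcal J(O),$$
since $\alpha_i/\beta_i\in\{1,2\}$. This proves parts 1 and 2.

Let $\Sigma$ be the union of the balanced varieties with orbit $O$. The two cases also show that $P_i(\Sigma\cap H_i)\subset\Sigma$. We claim that if $z\in\Sigma$ and $\dot wz\in\mathbb V^+$, then $\dot wz\in\Sigma$.

For $w\neq1$, choose $i$ with $\ell(ws_i)<\ell(w)$. Then $w\beta_i$ is negative, so $z\in H_i$, and thus $\dot s_i^{-1}z\in\Sigma$. The claim follows by induction on length, applied to $\dot w\dot s_i$ and $\dot s_i^{-1}z$.

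The Bruhat decomposition now gives $G\Sigma\cap\mathbb V^+=\Sigma$. If $r(O)>0$, then $G\Sigma=\overline O$, and part 3 follows. ∎

## 4. The construction, and proof of Theorem D

For a composition $d$, let $\mathfrak u_d\subset S^+$ consist of the $\hat a$ with $a$ strictly block upper triangular.

**Proposition 4.** *For every partial sum $h$ of $d$, there is a balanced variety $X_h\supset L_h\times\mathfrak u_d$ such that $J(X_h)$ is a nonzero multiple of $D_{d,h}$.*

*Proof.* **Construction.** Let $V^{(j)}$ be spanned by the $e_i$ and $e_i^*$ with $i$ in the $j$th block. Let $\sigma\in S$ act on the spaces $V^{(j)}$ by distinct nonzero scalars. Its centralizer is $G_\sigma=\prod_j\mathrm{Sp}(V^{(j)})$, and $B\cap G_\sigma$ is a Borel subgroup of $G_\sigma$. Hence
$$\dim B\sigma=\delta,\qquad\dim G\sigma=2\delta,\qquad\text{where }\delta=n^2-\sum_j d_j^2.$$
The parabolic subgroup $P=B\cdot\prod_j\mathrm{GL}_{d_j}$ satisfies $P\sigma=B\sigma\subset\sigma+S^+$.

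The cone $\Gamma=\overline{k^\times\cdot B\sigma}\subset k\sigma\oplus S^+$ is irreducible and $P$-stable, of dimension $\delta+1$. Its nilpotent elements form the hyperplane section $\Gamma\cap S^+$. This section is therefore $P$-stable and of pure dimension $\delta$.

It contains $\mathfrak u_d$. Indeed, let $\hat a\in\mathfrak u_d$ and $t\ne0$. Then $t\sigma+\hat a$ is conjugate to $t\sigma$ by an upper unitriangular element of $\mathrm{GL}_n$, because its diagonal blocks are distinct scalars. So $t\sigma+\hat a\in\Gamma$ for all $t\neq0$, and hence for $t=0$.

Choose a component $Y$ of $\Gamma\cap S^+$ containing $\mathfrak u_d$. It is $P$-stable because $P$ is connected. Put $X_h=L_h\times Y$.

**The variety $X_h$ is balanced.** Let $\Omega$ be the closure of $G(L_h\times k^\times\sigma)$; it is irreducible. The group $G_\sigma$ preserves the $2h$-dimensional space spanned by the $e_i,e_i^*$ with $i\le h$. Hence $\dim\Omega\le2\delta+2h+1$.

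Since $L_h$ is $B$-stable, $\Omega$ contains $L_h\times\Gamma$, and so it contains the closed set $GX_h$. This inclusion is strict because $\sigma$ is not nilpotent. Therefore
$$\dim GX_h\le2\delta+2h=2\dim X_h,$$
and Lemma 2 gives equality.

**The polynomial.** First take $h=0$. The orbit $O$ of $X_0$ lies in $0\times S$, so all its balanced varieties lie in $H_n$. By Lemma 3, $s_n$ acts as $-1$ on the $W$-module $\mathcal J(O)$. So do all conjugates of $s_n$. Thus $J(X_0)$ is odd in each variable:
$$J(X_0)=\epsilon_1\cdots\epsilon_n\,f(\epsilon_1^2,\dots,\epsilon_n^2).$$

If $i$ and $i+1$ lie in one block, then $X_0$ is $P_i$-stable, so $X_0\subset H_i$. By Lemma 3, $f$ is antisymmetric in the variables of each block. Hence $D_{d,0}$ divides $J(X_0)$. By (J1), $J(X_0)$ is nonzero of degree $n^2-\delta=\sum d_j^2=\deg D_{d,0}$. So the two are proportional.

Finally, (J2) gives $J(X_0)=\epsilon_1\cdots\epsilon_h\,J(X_h)$, which settles the general case. ∎

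**Proof of Theorem D.** Apply Proposition 4 with $d=d(\lambda)$ and $h=|\mu|$. We obtain a balanced variety containing $z_\lambda$, with polynomial proportional to $D_\lambda$. Let $O'_\lambda$ be its orbit. Then
$$O_{\lambda,k}\subset\overline{O'_\lambda},\qquad M_\lambda\subset\mathcal J(O'_\lambda),$$
the second inclusion by Lemma 3. The sum of the $M_\lambda$ is direct, so every orbit $O$ satisfies
$$r(O)\ \ge\ \dim\mathcal J(O)\ \ge\sum_{\lambda:\,O'_\lambda=O}\dim M_\lambda .$$
Squaring, summing and using Lemma 2, we get
$$|W|\ \ge\ \sum_Or(O)^2\ \ge\ \sum_O\Big(\sum_{\lambda:\,O'_\lambda=O}\dim M_\lambda\Big)^2\ \ge\ \sum_\lambda(\dim M_\lambda)^2=|W|.$$
So equality holds throughout. Hence $\lambda\mapsto O'_\lambda$ is injective, and the polynomials of the balanced varieties of $O'_\lambda$ form a basis of $M_\lambda$.

By Lemma 1, $\lambda\mapsto O_{\lambda,k}$ is surjective. Both maps are therefore bijections onto the set of orbits, and so $\sum_\lambda\dim O_{\lambda,k}=\sum_\lambda\dim O'_\lambda$. Together with $O_{\lambda,k}\subset\overline{O'_\lambda}$, this forces $O_{\lambda,k}=O'_\lambda$.

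Lemma 3 identifies the balanced varieties with the orbital varieties, and (J1) gives their dimension. ∎

The introduction of [K2] orders the blocks of $\mu$ differently. Reordering the blocks within $\mu$ or within $\nu$ replaces $D_\lambda$ by a $W$-translate. By Proposition 4 this is again a Joseph polynomial up to a scalar, and it belongs to the same orbit because it lies in $M_\lambda$. So both conventions are covered.

## 5. Proof of Theorem A

Write the Pfaffian of the form $\langle(\xi-x)\,\cdot,\cdot\rangle$, normalized to be monic, as
$$\xi^n+p_1(x)\xi^{n-1}+\dots+p_n(x).$$
Its square is $\det(\xi-x)$, and at $x=\hat a$ it equals $\det(\xi-a)$. The $p_i$ are invariants with integer coefficients. Let $\mathfrak N'\subset\mathbb V$ be the scheme they define.

The fibre $\mathfrak N'\otimes k$ has underlying set $\mathfrak N_k=G\mathbb V^+$. It is thus irreducible, of dimension at most $2n^2=\dim\mathbb V_k-n$. So $\mathfrak N'$ is a relative complete intersection over $\mathbb Z$. In particular it is flat, with Cohen–Macaulay fibres.

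Restricting to companion matrices $a$ shows that $dp_1,\dots,dp_n$ are independent at $(0,\hat a)$ when $a$ is a nilpotent Jordan block of size $n$. The smooth locus of $\mathfrak N'\otimes k$ is therefore nonempty, open and $G$-stable, so it contains the dense orbit. All orbits have even dimension by Theorem D. Hence the singular locus has codimension at least two.

By Serre's criterion the geometric fibres are normal, and in particular reduced. Being flat over $\mathbb Z$ with normal fibres, $\mathfrak N'$ is normal [Mat, §23].

An invariant of positive degree vanishes on $\mathbb V^+_{\mathbb C}$, whose weights lie in an open half-space. So it vanishes on $\mathfrak N'(\mathbb C)$. By flatness $\mathbb Z[\mathfrak N']$ embeds in the reduced ring $\mathbb C[\mathfrak N']$, so the invariant lies in $(p_1,\dots,p_n)$. Thus $\mathfrak N=\mathfrak N'$. The number of orbits is given by Theorem D. ∎

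## 6. Proof of Theorem B

In characteristic two, $S\subset\mathfrak g$. For $v\in V$ define $v^2\in\mathfrak g$ by $v^2(u)=\langle v,u\rangle v$. The diagonal entries of the form $\langle y\,\cdot,\cdot\rangle$ are coordinates on $\mathfrak g/S$. In these coordinates, suitably ordered, the equivariant map
$$\mathrm{Fr}:V\to\mathfrak g/S,\qquad v\mapsto v^2\bmod S,$$
squares each coordinate. Define
$$\mathcal V=\{(t,q,y)\in\mathbb A^1\times\mathfrak g/S\times\mathfrak g:\ y\bmod S=tq\},$$
$$\Phi:\mathbb A^1\times\mathbb V\to\mathcal V,\qquad\Phi(t,v,x)=(t,\mathrm{Fr}(v),x+tv^2).$$
The fibre of $\mathcal V$ over $t\neq0$ is identified with $\mathfrak g$ by $y$. The fibre over $0$ is $\mathfrak g/S\oplus S$.

The map $\Phi$ is equivariant. It is finite and bijective, since the coordinates of $v$ are the square roots of those of $q$, and $x=y-tv^2$. In particular it is a homeomorphism.

By (1) and the determinant formula for a rank-one perturbation,
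$$\det(\xi-x-tv^2)=\det(\xi-x)\bigl(1-t\langle v,(\xi-x)^{-1}v\rangle\bigr)=\det(\xi-x).$$
So $x+tv^2$ is nilpotent exactly when $x$ is.

Let $\mathcal F=\Phi(\mathbb A^1\times\mathfrak N_k)$, with its reduced structure. It is integral and dominates $\mathbb A^1$, so it is flat. Its fibre over $t\ne0$ is $\mathcal N_k$. Restricting $\Phi$ to $t=0$ and $t=1$ gives the required maps
$$\mathsf F_1=\mathrm{Fr}\times\mathrm{id},\qquad m(v,x)=x+v^2.$$

For an orbit $O$, the locally closed subvariety $\Phi(\mathbb A^1\times O)$ is flat for the same reason. Its fibre over $0$ is $\mathsf F_1(O)$. Its fibre over $t\neq0$ is $\{m(\sqrt t\,v,x):(v,x)\in O\}$. This equals $m(O)$, because $\mathrm{diag}(c\,1_n,c^{-1}1_n)\in G$ sends $z_\lambda$ to $(cv_\lambda,\hat a_\lambda)$. ∎

**Corollary 5.** *In characteristic two, $m$ matches the orbital varieties $X$ of $O$ with those of $m(O)$, and $J(m(X))$ is a positive integer multiple of $J(X)$.*

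*Proof.* Every symmetric $n\times n$ matrix is uniquely of the form $vv^{\mathsf T}+b$ with $b$ alternating. So $m$ restricts to a finite $B$-equivariant bijection $\mathbb V^+\to\mathfrak n$, which proves the first claim.

This restriction is flat, being a finite map between smooth varieties of equal dimension. Flat pullback sends $[m(X)]$ to a positive multiple of $[X]$, and it is the identity on $\mathbb Z[\epsilon_1,\dots,\epsilon_n]$. ∎

Since $m$ is an equivariant homeomorphism, Lemma 2, Theorem D, and the identification of balanced and orbital varieties all carry over to $\mathcal N_k$ in characteristic two.

## 7. Proof of Theorem C

Let $(E,E^+)$ be $(\mathfrak g,\mathfrak n)$ or $(\mathbb V,\mathbb V^+)$, and let $O$ be an orbit in the nilpotent cone of $E_{\mathbb C}$. By Joseph's theorem or Theorem D, its orbital varieties have dimension $\frac12\dim O$, and their polynomials span an irreducible module $\mathcal J(O)$.

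The orbit $O$ is defined over $\mathbb Q$: it is determined by a Jordan type, or it contains some $z_\lambda$. Let $\mathcal C(O)$ be its reduced closure in the $\mathbb Z$-scheme $E$. This is a $G$-stable cone, flat over $\mathbb Z$. All its fibres have the same Hilbert function, and so have dimension $\dim O$.

**Lemma 6.** *Let $k=\overline{\mathbb F}_2$. As a set, $\mathcal C(O)_k$ is the closure of a single orbit $O'$. We have $\mathcal J(O')=\mathcal J(O)$, and every Joseph polynomial of $O$ is a nonnegative integer combination of those of $O'$.*

*Proof.* An orbital variety $Y$ of $O$ is defined over a number field. Let $R$ be the localization of its ring of integers at a prime above $2$, and fix a homomorphism $R\to k$. Let $\mathcal Y$ be the reduced closure of $Y$ in $E^+_R$.

The scheme $\mathcal Y$ is integral, $B$-stable and flat over $R$, and it contains the zero section. So $\mathcal Y_k$ is nonempty, and its components $X_j$ are $B$-stable of dimension $\dim Y$. The weight spaces of $R[\mathcal Y]$ are free of finite rank, so the coordinate rings of the two fibres have the same character. Hence
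$$J(Y)=\sum_jc_jJ(X_j),\qquad c_j\in\mathbb Z_{>0}.\tag{3}$$

The map $G\times^B\mathcal Y\to\mathcal C(O)_R$ is proper. Its image contains the generic fibre, which is dense by flatness. So the map is surjective, and
$$\mathcal C(O)_k=\bigcup_jG_kX_j .$$
In particular $\dim G_kX_j\le\dim O=2\dim X_j$. By Lemma 2, each $X_j$ is balanced. It is therefore an orbital variety of some orbit $O_j$.

By (3) and Theorem D, $J(Y)$ lies in $\bigoplus_\lambda M_\lambda$. By the positivity in (J1), its component in each summand $\mathcal J(O_j)$ is nonzero. But $J(Y)$ generates the irreducible module $\mathcal J(O)$. This must be one of the summands, because they are pairwise nonisomorphic. So every $O_j$ is the unique orbit $O'$ with $\mathcal J(O')=\mathcal J(O)$. ∎

Now put
$$\mathcal U(O)=\mathcal C(O)\setminus\bigcup_{\dim O_1<\dim O}\mathcal C(O_1),$$
where $O_1$ runs over the nilpotent orbits in $E_{\mathbb C}$. This scheme is $G$-stable, locally closed and flat over $\mathbb Z$, with complex fibre $O$. The sets removed from its fibre over $k$ are $G_k$-stable of dimension less than $\dim O'$. So that fibre contains $O'$ as its dense open orbit.

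Take $\mathbb O=\mathcal U(\mathbb O_{\mathbb C})$. The dense orbit of $\mathbb O\otimes k$ is $m(O_{\lambda,k})$ for a unique $\lambda$. Lemma 6 and Corollary 5 give $\mathcal J(\mathbb O_{\mathbb C})=M_\lambda$.

Take $\mathcal O=\mathcal U(O_{\lambda,\mathbb C})$. For every bipartition $\kappa$, Lemma 6 and Theorem D give $\mathcal C(O_{\kappa,\mathbb C})_k=\overline{O_{\kappa,k}}$ as sets. So $\mathcal O\otimes k$ is $\overline{O_{\lambda,k}}$ with all orbits of smaller dimension removed, which is $O_{\lambda,k}$.

This proves parts 1 and 2. Part 3 follows from Corollary 5, Lemma 6, Theorem D and Joseph's theorem. ∎

## 8. Proof of Proposition E

Let $n=3$ and work over $\mathbb C$. For $y\in\mathfrak n$ with blocks $a$ and $b$, only the upper right block of $y^3$ can be nonzero. It equals
$$a^2b-aba^{\mathsf T}+b(a^{\mathsf T})^2=
\begin{pmatrix}
-a_{12}f-a_{13}^2b_{33}&-a_{13}a_{23}b_{33}&a_{12}a_{23}b_{33}\\
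-a_{13}a_{23}b_{33}&-a_{23}^2b_{33}&0\\
a_{12}a_{23}b_{33}&0&0
\end{pmatrix},$$
where
$$f=a_{12}b_{22}+2a_{13}b_{23}-2a_{23}b_{13}.$$

On the open set $a_{12}a_{23}\ne0$ we have $\operatorname{rank}y\ge4$. There $y$ has Jordan type $(3,3)$ exactly when $y^3=0$, that is, when $b_{33}=f=0$. The quadric $f$ is irreducible. So $Y=\{b_{33}=f=0\}$ is an orbital variety of this orbit, and the weights of its two equations give
$$J(Y)=2\epsilon_3(\epsilon_1+\epsilon_2).$$

This polynomial lies in $M_\lambda=\mathrm{span}(\epsilon_1\epsilon_2,\epsilon_1\epsilon_3,\epsilon_2\epsilon_3)$, where $\lambda=((1),(2))$. By Theorem D, the only exotic orbit that could have a proportional Joseph polynomial is $O_{\lambda,\mathbb C}$. That orbit has three orbital varieties, each of dimension $7$.

The equation $xv=0$ holds at $z_\lambda$, hence on its orbit. On $\mathbb V^+$ it reads
$$a_{23}v_3=0,\qquad a_{12}v_2+a_{13}v_3=0.$$
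This locus has exactly three components, each of dimension $7$. They are therefore the three orbital varieties.

| Equations | Joseph polynomial |
|---|---|
| $v_2=v_3=0$ | $\epsilon_2\epsilon_3$ |
| $a_{12}=v_3=0$ | $(\epsilon_1-\epsilon_2)\epsilon_3$ |
| $a_{23}=a_{12}v_2+a_{13}v_3=0$ | $(\epsilon_2-\epsilon_3)\epsilon_1$ |

None of these is proportional to $J(Y)$. ∎

The step of [K2] that fails is Proposition 7.8(2), which says that orbital varieties remain irreducible modulo $2$. Here $f\equiv a_{12}b_{22}\pmod2$, so $Y$ breaks into two components. Equation (3) becomes
$$2\epsilon_3(\epsilon_1+\epsilon_2)=2(\epsilon_1-\epsilon_2)\epsilon_3+4\epsilon_2\epsilon_3,$$
in agreement with Theorem C.
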